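\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Sparse curve singularities in any dimension]{Sparse curve singularities in any dimension, Birkhoff interpolation, and fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esterov, Statnik and Voorhaar found the $\delta$-invariant of a sparse plane curve singularity and conjectured its form in $\C^k$. We show that the conjecture fails for every $k\geqslant3$, and determine exactly the tuples of vanishing orders for which it holds. For arbitrary supports we prove two-sided bounds with optimal coefficients, which coincide for $k=2$.

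We compute the $\delta$-invariant and the whole value semigroup when two supports are arbitrary and the others have no holes. In particular, this gives the semigroup of the generic branch with any prescribed vanishing orders. For three arbitrary supports, the problem is shown to include interpolation at general fat points of equal multiplicity in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All curve germs below are complex and irreducible. We write $\N=\{0,1,2,\ldots\}$ and $x_+=\max(x,0)$.

\subsection{$\delta$-invariants of sparse space curves}
Fix $k\geqslant2$ and a tuple $B=(B_1,\ldots,B_k)$ of nonempty, possibly infinite, sets of positive integers. The \emph{sparse curve singularity} supported at $B$ is the germ $f:(\C,0)\to(\C^k,0)$ in which $f_i$ is a generic power series with exponents in $B_i$. We denote its value semigroup by $S_B$ and its $\delta$-invariant by $\delta_B=|\N\setminus S_B|$. Put
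$$d_i=\min B_i,\qquad j_r=\gcd\bigcup_i\bigl(B_i\cap[d_i,d_i+r]\bigr),\qquad e=j_0=\gcd(d_1,\ldots,d_k),$$
and assume that $j_r=1$ for large $r$. Esterov, Statnik and Voorhaar \cite[Theorem 1.1]{ESV} proved that, for $k=2$,
\begin{equation}\label{eqplane}
\delta_B=\frac{(d_1-1)(d_2-1)}2+\sum_{r\geqslant0}\frac{j_r-1}2 .
\end{equation}
They conjectured \cite[Conjecture 1.2]{ESV} that, for every $k$, the difference
$$E(B):=\delta_B-\sum_{r\geqslant0}\frac{j_r-1}2$$
depends only on $d=(d_1,\ldots,d_k)$. Our first theorem decides this for every $d$.

Let $p(n)$ be the number of vectors $a\in\N^k$ with $a\cdot d=n$, and let $p_i(n)$ be the number of values that the coordinate $a_i$ takes on these vectors. Set
$$P(N)=\sum_{n<N}p(n),\qquad \Phi(d)=\max_{N\in\N}\bigl(N-P(N)\bigr),\qquad \Psi_i(d)=\sum_{n\in e\N}\bigl(e-p_i(n)\bigr)_+ .$$
These numbers are finite, because $p_i(n)\to\infty$ along $e\N$. Rounding $N$ up to a multiple of $e$ does not change $P(N)$, so the maximum is attained on $e\N$.

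\begin{theorem}\label{thconj}
Let $k\geqslant3$. Fix $d$, and let $B$ range over all supports with these minima.

1) If $e\geqslant3$, then $E(B)$ is unbounded below.

2) If $e\leqslant2$, then
$$\min_BE(B)=\Phi(d)-\frac{e-1}2,\qquad \max_BE(B)=\max_i\Psi_i(d)-\frac{e-1}2 .$$

3) The conjecture holds for $d$ if and only if $e\leqslant2$ and there is $N\in e\N$ such that, for all $i$ and all $n\in e\N$,
\begin{equation}\label{eqcrit}
p_i(n)=p(n)\leqslant e\ \text{ if } n<N,\qquad p_i(n)\geqslant e\ \text{ if } n\geqslant N .
\end{equation}
\end{theorem}

\begin{example}
1. The conjecture holds for $d=(5,6,7)$ and for $d=(6,8,10)$: take $N=10$ and $N=16$ respectively.

2. It fails for $d=(6,7,8)$, where $\delta_B$ takes the values $8$ and $9$.

3. The curve $(t^3,\,t^3+t^{3n+1},\,t^3+t^{3n+2})$ has $\delta=2n$, whereas $\sum_r(j_r-1)/2=3n-2$.
\end{example}

\subsection{Value semigroups}
Choose $q\geqslant1$ such that $B_i\subset d_i+q\N$ for all $i$; one can always take $q=1$. We call $B_i$ \emph{full} if $B_i=d_i+q\N$. The next theorem computes $S_B$ and $\delta_B$ whenever all but at most two of the supports are full.

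\begin{theorem}\label{thexact}
1) Suppose that $B_{m+1},\ldots,B_k$ are full, and let $S'$ be the value semigroup of $(B_1,\ldots,B_m)$, with $S'=\{0\}$ for $m=0$. Define $\pi(n)$ by
$$\sum_n\pi(n)T^n=\frac{\sum_{\gamma\in S'}T^\gamma}{(1-T^{d_{m+1}})\cdots(1-T^{d_k})} .$$
Then $n\in S_B$ if and only if $\pi(n)+\pi(n-q)+\cdots+\pi(n-lq)>l$ for some $l\geqslant0$, and
$$\delta_B=\sum_{\rho=0}^{q-1}\ \max_{N\in\N}\ \sum_{n=0}^{N-1}\bigl(1-\pi(\rho+nq)\bigr).$$

2) Let $m=2$, and let $j'_r$ be the sequence of greatest common divisors attached to $(B_1,B_2)$; it need not reach $1$. Then $S'$ is generated by $d_1$, $d_2$ and the numbers
$$\frac{d_1d_2+j'_0+\cdots+j'_{r-1}}{j'_{r-1}}\qquad\text{for all $r\geqslant1$ with } j'_r<j'_{r-1}.$$
\end{theorem}

Taking $m=0$ and $q=1$ gives the following.

\begin{corollary}\label{corgeneric}
The generic branch in $\C^k$ with vanishing orders $d$ has $\delta$-invariant $\Phi(d)$. A number $n$ belongs to its semigroup if and only if $p(n-l)+\cdots+p(n)>l$ for some $l\geqslant0$.
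\end{corollary}

\begin{remark}
1. The semigroup in Corollary \ref{corgeneric} was studied by Cotterill, Lima and Martins \cite{CLM}, and by Cotterill, Kaplan and Vieira Costa \cite{CKC}, in connection with Severi varieties. The latter paper bounds its genus for families of triples $d$, from below by counting monomials, and leaves its exact determination open.

2. For $d=(2\ell,2\ell+2,2\ell+4)$, the lower and upper bounds of \cite[Section 2]{CKC} are $(\frac83-o(1))\ell^{3/2}$ and $\lceil\ell^2/2\rceil+2\ell$. The function $\Phi$ is nondecreasing in each $d_i$, and $\Phi(j,j,j)=\sum_{n\geqslant0}\bigl(j-\binom{n+2}2\bigr)_+\sim\frac{2\sqrt2}3j^{3/2}$. Hence $\delta\sim\frac83\ell^{3/2}$. In particular, for large $\ell$, the generic semigroup is strictly larger than the one stated in \cite[Theorem 3.16]{CLM}, which appears in \cite{CKC} only as a subsemigroup.

3. Theorem \ref{thexact} also applies to polynomials. If $c$ is the conductor of $S_B$, then deleting all exponents above $c+\max_i d_i$ from the supports does not change $S_B$.
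\end{remark}

\subsection{Arbitrary supports}
Let
$$D(j)=\sum_{n\geqslant0}\Bigl(j-\binom{n+k-1}{k-1}\Bigr)_+,\qquad c_k(j)=\frac{D(j)}j .$$
Thus $D(j)$ is the least possible sum of the degrees of $j$ distinct monomials in $k-1$ variables. We have $c_k(j)=(j-1)/2$ if $k=2$ or $j\leqslant2$, and $c_k(j)<(j-1)/2$ otherwise. The following inequalities replace the conjecture.

\begin{theorem}\label{thbounds}
1) For all $k\geqslant2$ and all $B$,
$$\Phi(d)-\frac{e-1}2+\sum_{r\geqslant0}c_k(j_r)\ \leqslant\ \delta_B\ \leqslant\ \frac{(\min_id_i-1)(\max_id_i-1)}2+\sum_{r\geqslant0}\frac{j_r-1}2 .$$
The same bounds hold for every $0$-nondegenerate germ (Definition \ref{defnondeg}). For $k=2$, both bounds equal \eqref{eqplane}.

2) The coefficients $c_k(j)$ and $(j-1)/2$ are optimal. Namely, fix any $d$ with $e>1$. For infinitely many $R$, the supports with $j_0=\cdots=j_{R-1}=e$ and $j_R=1$ include one with $\delta_B=c_k(e)R+O(1)$ and one with $\delta_B=\frac{e-1}2R+O(1)$. The error terms depend only on $d$.
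\end{theorem}

\subsection{Fat points}
We do not obtain a closed formula for $\delta_B$ valid for all supports when $k\geqslant3$. The last theorem shows what such a formula would have to include.

Fix $k\geqslant3$ and $M,m\geqslant2$, and put $\mu=\binom{m+k-2}{k-1}$ and $e=M\mu$. Let $H(n)$ be the number of independent conditions imposed on polynomials of degree at most $n$ by vanishing to order $m$ at $M$ general points of $\C^{k-1}$. The total defect of this interpolation problem is
$$\Delta=\sum_{n\geqslant0}\Bigl(\min\Bigl\{e,\binom{n+k-1}{k-1}\Bigr\}-H(n)\Bigr),$$
where every term is nonnegative.

\begin{theorem}\label{thfat}
For integers $\alpha\geqslant2$ and $\beta\geqslant1$, let
$$B_1=\{e\},\qquad B_2=\cdots=B_k=\{e\}\cup(e\alpha+\mu\N)\cup(e\alpha+\mu\beta+\N).$$
If $\beta$ is sufficiently large in terms of $k,M,m,\alpha$, then
$$\delta_B=\sum_{r\geqslant0}c_k(j_r)+\alpha\Delta+O(1),$$
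with an error bounded in terms of $k,M,m$ only.
\end{theorem}

So the lower bound of Theorem \ref{thbounds} is attained on this family up to a bounded error exactly when $\Delta=0$. For $k=3$ and $M\geqslant10$, the equality $\Delta=0$ is the Segre--Harbourne--Gimigliano--Hirschowitz conjecture for $M$ points of multiplicity $m$, see \cite{H}. For $k=3$ and $M=m=2$, the double line gives $\Delta>0$.

\subsection{Structure of the paper}
Section \ref{sgeneric} makes genericity precise and proves Theorem \ref{thexact}.2. In Section \ref{sbirk}, we reduce Theorem \ref{thexact}.1 to a real Birkhoff interpolation problem, which is solved by Rolle's theorem. In Section \ref{sbounds}, we prove Theorem \ref{thbounds} by estimating determinants. Theorem \ref{thconj} is deduced in Section \ref{sconj}, and Theorem \ref{thfat} is proved in Section \ref{sfat}.

\section{Generic germs, and $0$-nondegeneracy in any dimension}\label{sgeneric}

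In this section, the sequence $j_r$ is not required to reach $1$.

\subsection{Genericity}
For a tuple $f$ of formal series without constant terms, let $\OO_f=\C[[f_1,\ldots,f_k]]\subset\C[[t]]$. Let $S(f)$ be the set of orders of its nonzero elements, and let $\delta(f)=\dim\C[[t]]/\OO_f=|\N\setminus S(f)|$. If $f_1\neq0$, then $\C[[t]]$ is a finite free $\C[[f_1]]$-module, so $\OO_f=\C[[f_1]][f_2,\ldots,f_k]$.

The number $|S(f)\cap[0,N)|$ is the rank of the family of monomials $f^a$ modulo $t^N$. This is the rank of a matrix whose entries are integer polynomials in the coefficients of $f$. Call $f$ \emph{very generic} if its coefficients, indexed by the elements of the $B_i$, are algebraically independent over $\Q$. Such an $f$ maximizes the rank of every matrix of this kind among all tuples supported at $B$. We put $S_B=S(f)$.

Suppose that $g$ attains the maximal value of $|S(g)\cap[0,N)|$ for all $N\leqslant N_0$, where $N_0$ exceeds the generators of $S_B$. Then $S(g)\supset S_B$, and so $S(g)=S_B$ by maximality. Thus $S_B$ is indeed the semigroup on a nonempty Zariski open set of jets.

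We shall use that $\delta_B\leqslant\delta(g)$ for every formal $g$ supported at $B$. In particular, $\delta_B$ does not increase when the supports are enlarged.

\subsection{The sequence $j_r$ after reparameterization}
Scale the components of $f$ so that
$$f_i=t^{d_i}u_i,\qquad u_i=1+\sum_{r\geqslant1}c_{i,r}t^r .$$
Call $r\geqslant1$ a \emph{jump} if $j_r<j_{r-1}$. For $k=2$, the following notion is that of \cite[Section 3]{ESV}.

\begin{definition}\label{defnondeg}
A germ $f$ supported at $B$, with $\ord f_i=d_i$, is \emph{$0$-nondegenerate} if, for every jump $r$, the numbers $c_{1,r}/d_1,\ldots,c_{k,r}/d_k$ are not all equal.
\end{definition}

A very generic germ is $0$-nondegenerate: at a jump, at least one of these $k\geqslant 2$ numbers is nonzero, and the nonzero ones are algebraically independent.

Introduce the parameter $\tau=tu_1^{1/d_1}$ and write $f_i=\tau^{d_i}U_i(\tau)$, so that $U_1=1$.

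\begin{lemma}\label{lcontact}
If $f$ is $0$-nondegenerate, then $j_r$ is the greatest common divisor of $e$ and of all exponents $\leqslant r$ that occur in $U_2(\tau),\ldots,U_k(\tau)$.
\end{lemma}

\begin{proof}
We have $U_i=u_iu_1^{-d_i/d_1}$. Let $m$ be a divisor of $e$. If $m$ divides every $j_r$, then all $u_i$ and $U_i$ lie in $\C[[t^m]]=\C[[\tau^m]]$.

Otherwise, let $r$ be the least index with $m\nmid j_r$. Then $r$ is a jump, $m\nmid r$, and all exponents below $r$ in the series $u_i$ are multiples of $m$. Modulo $t^{r+1}$, we therefore have
$$\tau^m\equiv\Theta(t^m),\qquad \tau^r\equiv t^r,\qquad U_i\equiv W_i(t^m)+\Bigl(c_{i,r}-\frac{d_i}{d_1}c_{1,r}\Bigr)t^r,$$
for some series $W_i$ and $\Theta(x)=x+\cdots$. Inverting $\Theta$ shows that $W_i(t^m)$ is congruent to a series in $\tau^m$. By $0$-nondegeneracy, $r$ is then the least exponent not divisible by $m$ that occurs in some $U_i(\tau)$. So, for every index, the two numbers in the statement have the same divisors.
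\end{proof}

\subsection{Proof of Theorem \ref{thexact}.2}
The statement is symmetric in $B_1,B_2$ and compatible with dividing all exponents by a common factor. So assume that $d_1\leqslant d_2$ and that $j'_r=1$ for large $r$.

We recall the classical description of the semigroup of a plane branch \cite[Chapter II, \S3]{Z}. Let $(\tau^{\beta_0},y(\tau))$ be a primitive parameterization with $\ord y\geqslant\beta_0$. Let $\nu_n$ be the greatest common divisor of $\beta_0$ and the exponents $\leqslant n$ of $y$. Let $\beta_1<\cdots<\beta_g$ be the indices at which $\nu_n$ drops, and put $e_i=\gcd(\beta_0,\ldots,\beta_i)$. Then the semigroup is generated by
$$\bar\beta_0=\beta_0,\qquad\bar\beta_1=\beta_1,\qquad\bar\beta_{i+1}=\frac{e_{i-1}}{e_i}\bar\beta_i+\beta_{i+1}-\beta_i\quad(1\leqslant i<g).$$
By induction, $e_{i-1}\bar\beta_i=\sum_{n<\beta_i}\nu_n$ for $i\geqslant1$.

In our case, Lemma \ref{lcontact} gives $\nu_n=d_1$ for $n<d_2$, and $\nu_{d_2+r}=j'_r$. Hence $\beta_1,\ldots,\beta_g$ are the numbers $d_2+r$ for the jumps $r$, together with $d_2$ if $d_1\nmid d_2$. Substituting them gives the stated generators. \qed

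\section{Full supports, and Birkhoff interpolation}\label{sbirk}

\subsection{Jets of quasipolynomials}
The next lemma is a dual form of a simple case of the Atkinson--Sharma theorem on Birkhoff interpolation \cite{AS}. We include the proof.

\begin{lemma}\label{lrolle}
Let $0\leqslant n_1\leqslant\cdots\leqslant n_L$ be integers and $\mu_1<\cdots<\mu_L$ be real numbers. Then the span of the series $w^{n_l}\exp(\mu_lw)$ in $\C[[w]]/(w^N)$ has codimension
$$G=\max_{0\leqslant M\leqslant N}\bigl(M-|\{l:n_l<M\}|\bigr).$$
\end{lemma}

\begin{proof}
Reduction modulo $w^M$ shows that the codimension is at least $G$. For the converse, add $G$ series $\exp(\mu w)$ with distinct real $\mu$ smaller than all $\mu_l$, and renumber. It suffices to show that the enlarged family spans $\C[[w]]/(w^N)$. This family satisfies
$$L_m:=|\{l:n_l\leqslant m\}|\geqslant m+1\qquad\text{for }0\leqslant m<N .$$

All its members are real. So, if it does not span, it is annihilated by a functional $\varphi\mapsto\bigl(Q(d/dw)\varphi\bigr)(0)$, where $Q\neq0$ is a real polynomial of degree less than $N$. This means that $Q^{(n_l)}(\mu_l)=0$ for all $l$.

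We claim that, for $m<N$, the polynomial $Q^{(m)}$ has at least $L_m-m$ distinct zeros in $(-\infty,\mu_{L_m}]$. For $m=0$, these are $\mu_1,\ldots,\mu_{L_0}$. If the claim holds for $m$, then Rolle's theorem gives $L_m-m-1$ distinct zeros of $Q^{(m+1)}$ below $\mu_{L_m}$. The points $\mu_l$ with $L_m<l\leqslant L_{m+1}$ are further zeros, which proves the claim for $m+1$.

For $m=\deg Q$, the claim says that a nonzero constant has a zero, a contradiction.
\end{proof}

\subsection{Products of generic series}
Lemma \ref{lrolle} requires the frequencies $\mu_l$ to increase with the orders $n_l$. We arrange this by the substitution $z=w\exp(w)$.

\begin{proposition}\label{pproducts}
Let $I\subset\N\times\N^s$ be finite. For every $(n,a)\in I$, fix $\psi_{n,a}\in\C[[z]]$ with $\psi_{n,a}(0)=1$. For units $u=(u_1,\ldots,u_s)$ of $\C[[z]]$, consider the span of the series $z^n\psi_{n,a}u^a$, $(n,a)\in I$, in $\C[[z]]/(z^N)$. Its codimension is at least
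$$G=\max_{0\leqslant M\leqslant N}\bigl(M-|\{(n,a)\in I:n<M\}|\bigr),$$
with equality for some $u$.
\end{proposition}

\begin{proof}
The inequality again follows by reduction modulo $z^M$.

Choose real numbers $\lambda_1,\ldots,\lambda_s$, linearly independent over $\Q$, with $|a\cdot\lambda|<1/2$ for all $(n,a)\in I$. Define a new parameter $w$ by $z=w\exp(w)$, and put $v_i(z)=\exp(\lambda_iw)$. Then
$$z^nv^a=w^n\exp\bigl((n+a\cdot\lambda)w\bigr).$$
The numbers $n+a\cdot\lambda$ are distinct, and $n$ is nondecreasing when they are listed in increasing order. By Lemma \ref{lrolle}, the series $z^nv^a$ span a subspace of codimension $G$.

Now take $u_i(z)=v_i(z/\varepsilon)$ with $\varepsilon\neq0$. The automorphism $z\mapsto\varepsilon z$ of $\C[[z]]/(z^N)$ sends $z^n\psi_{n,a}u^a$ to a nonzero multiple of $z^n\psi_{n,a}(\varepsilon z)v^a$. The latter series tends to $z^nv^a$ as $\varepsilon\to0$. By semicontinuity of the rank, the codimension is at most $G$ for small $\varepsilon$.
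\end{proof}

\subsection{Proof of Theorem \ref{thexact}.1}
Put $z=t^q$. Every monomial in a tuple supported at $B$ lies in one summand of
$$\C[[t]]=\bigoplus_{\rho=0}^{q-1}t^\rho\,\C[[z]].$$
So the rings generated by such tuples and their subtuples split accordingly.

Let $f$ be very generic, and put $g=(f_1,\ldots,f_m)$. Every $\gamma\in S'=S(g)$ is the order of an element $\varphi_\gamma=t^\gamma\psi_\gamma(z)\in\OO_g$ with $\psi_\gamma(0)=1$. These elements span $\OO_g$ modulo any power of $t$.

Let $h_i=t^{d_i}u_i(z)$ for $i>m$, with arbitrary units $u_i$. Modulo $t^\rho z^N$, the $\rho$-th summand of $\OO_{(g,h)}$ is spanned by the products
$$\varphi_\gamma h^a=t^\rho z^n\psi_\gamma u^a,\qquad\text{where }\ \gamma+\sum_{i>m}a_id_i=\rho+nq,\quad n<N .$$
There are $\pi(\rho+nq)$ products with a given $n$, and the pair $(n,a)$ determines $\gamma$. Put $\sigma_\rho(M)=\sum_{n=0}^{M-1}\bigl(1-\pi(\rho+nq)\bigr)$. By Proposition \ref{pproducts}, the number of gaps of $S(g,h)$ among $\rho,\rho+q,\ldots,\rho+(N-1)q$ is at least
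$$\max_{0\leqslant M\leqslant N}\sigma_\rho(M),$$
with equality for some $h$. The tuple $f$ is itself of the form $(g,h)$, and it maximizes the rank of the monomials in the $\rho$-th summand modulo $t^\rho z^N$. So equality holds for $f$, for all $\rho$ and $N$.

Letting $N\to\infty$ and summing over $\rho$ gives the formula for $\delta_B$. Comparing $N$ with $N+1$, we see that $\rho+Nq\in S_B$ if and only if $\sigma_\rho(N+1)\leqslant\sigma_\rho(M)$ for some $M\leqslant N$. This is the stated criterion, with $l=N-M$; values $l>N$ only add zero terms. \qed

\section{Proof of Theorem \ref{thbounds}: determinants at conjugate points}\label{sbounds}

\subsection{Orders of interpolation determinants}
The first lemma iterates the local estimate from the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}.

\begin{lemma}\label{ldet}
Let $X\subset\C[[\tau]]^{k-1}$ be a finite set, and let $X/\tau^n$ denote its partition into congruence classes modulo $\tau^n$. For any polynomials $Q_1,\ldots,Q_{|X|}$ in $k-1$ variables over $\C[[\tau]]$,
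$$\ord\det\bigl(Q_l(x)\bigr)_{l,\,x\in X}\ \geqslant\ \sum_{n\geqslant1}\ \sum_{C\in X/\tau^n}D(|C|).$$
\end{lemma}

\begin{proof}
We use induction on $h\geqslant1$ such that the points of $X$ are distinct modulo $\tau^h$. For $h=1$, the right hand side is zero.

Let $h>1$. By the Laplace expansion along the classes modulo $\tau$, it suffices to treat a single class $X=x_0+\tau X'$. Expand each $Q_l(x_0+\tau x')$ in monomials of $x'$. By multilinearity, the determinant is a $\C[[\tau]]$-linear combination of the terms
$$\tau^{\sum_l|a_l|}\det\bigl((x')^{a_l}\bigr)_{l,\,x'\in X'}$$
with pairwise distinct exponent vectors $a_l$. Here $\sum_l|a_l|\geqslant D(|X|)$, which accounts for $n=1$. The points of $X'$ are distinct modulo $\tau^{h-1}$, and $X'/\tau^n$ corresponds to $X/\tau^{n+1}$. So the induction hypothesis accounts for all $n\geqslant2$.
\end{proof}

\begin{lemma}\label{ldisc}
Let $A=\C[[\tau^\nu]][y_2,\ldots,y_k]$ with $y_i\in\C[[\tau]]$. Let $\nu_n$ be the greatest common divisor of $\nu$ and all exponents $\leqslant n$ occurring in the $y_i$, and assume that $\nu_n=1$ for large $n$. Then $\delta(A):=\dim\C[[\tau]]/A$ satisfies
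$$\sum_{n\geqslant0}c_k(\nu_n)\ \leqslant\ \delta(A)+\frac{\nu-1}2\ \leqslant\ \sum_{n\geqslant0}\frac{\nu_n-1}2 .$$
\end{lemma}

\begin{proof}
Let $\zeta$ run over the $\nu$-th roots of unity. Suppose that the $\C[[\tau^\nu]]$-span of $\varphi_1,\ldots,\varphi_\nu$ has codimension $c\leqslant\infty$ in $\C[[\tau]]$. Expanding the $\varphi_l$ in the basis $1,\tau,\ldots,\tau^{\nu-1}$ gives
\begin{equation}\label{eqindex}
\ord\det\bigl(\varphi_l(\zeta\tau)\bigr)_{l,\zeta}=\nu\Bigl(c+\frac{\nu-1}2\Bigr).
\end{equation}
Put $y=(y_2,\ldots,y_k)$. The points $y(\zeta\tau)$ and $y(\zeta'\tau)$ are congruent modulo $\tau^{n+1}$ if and only if $(\zeta/\zeta')^{\nu_n}=1$. So these $\nu$ points form $\nu/\nu_n$ classes of size $\nu_n$ modulo $\tau^{n+1}$.

A generic linear combination $Y$ of the $y_i$ has the same sequence $\nu_n$. For $\varphi_l=Y^{l-1}\in A$, the determinant in \eqref{eqindex} is the product of the differences $Y(\zeta\tau)-Y(\zeta'\tau)$. Its order is the sum over $n\geqslant0$ of the numbers of unordered pairs congruent modulo $\tau^{n+1}$, that is, $\sum_n\nu(\nu_n-1)/2$. This proves the upper bound.

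In particular, $A$ is free of rank $\nu$ over $\C[[\tau^\nu]]$. Let $\varphi_1,\ldots,\varphi_\nu$ be a basis. Write $\varphi_l=Q_l(y)$, where $Q_l$ has coefficients in $\C[[\tau^\nu]]$, so that $\varphi_l(\zeta\tau)=Q_l(y(\zeta\tau))$. By Lemma \ref{ldet}, the order in \eqref{eqindex} is at least $\sum_n(\nu/\nu_n)D(\nu_n)$. This proves the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thbounds}.1}
Assume that $d_1\leqslant\cdots\leqslant d_k$. Let $f$ be $0$-nondegenerate, and write $f_i=\tau^{d_i}U_i(\tau)$ as in Lemma \ref{lcontact}.

For the upper bound, apply Lemma \ref{ldisc} to $A=\OO_f$, with $\nu=d_1$ and $y_i=f_i$. We have $\nu_n\leqslant d_1$ for $n<d_k$, and $\nu_{d_k+r}$ divides $j_r$ by Lemma \ref{lcontact}. Hence
$$\delta(f)+\frac{d_1-1}2\leqslant d_k\,\frac{d_1-1}2+\sum_{r\geqslant0}\frac{j_r-1}2,$$
as required.

For the lower bound, we compare $\OO_f$ with the ring $\Lambda=\C[[\tau^e]][U_2,\ldots,U_k]$. This is a weighted version of the classical comparison of a one-dimensional local ring with its blow-up \cite{No}. By Lemmas \ref{lcontact} and \ref{ldisc},
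$$\delta(\Lambda)\geqslant\sum_{r\geqslant0}c_k(j_r)-\frac{e-1}2 .$$
Choose $N\in e\N$ with $N-P(N)=\Phi(d)$. Every monomial $f^a=\tau^{a\cdot d}U^a$ with $a\cdot d\geqslant N$ lies in $\tau^N\Lambda$, a closed subspace of codimension $N+\delta(\Lambda)$ in $\C[[\tau]]$. There are only $P(N)$ other monomials. So $\delta(f)\geqslant\Phi(d)+\delta(\Lambda)$, which gives the lower bound.

Finally, let $k=2$. The number $P(d_1d_2)$ counts the lattice points of a $d_2\times d_1$ rectangle that lie strictly below its diagonal. The diagonal contains $e+1$ lattice points, so
$$\Phi(d)\geqslant d_1d_2-\frac{(d_1+1)(d_2+1)-(e+1)}2=\frac{(d_1-1)(d_2-1)}2+\frac{e-1}2 .$$
Thus the lower bound is at least the upper one, and both equal \eqref{eqplane}. \qed

\subsection{Proof of Theorem \ref{thbounds}.2}
First take $R$ coprime to $e$, and let $B_1=\{d_1,d_1+R\}$ and $B_i=\{d_i\}$ for $i>1$. Then $\OO_f\subset\C[[t^e,t^R]]$, so $\delta_B\geqslant(e-1)(R-1)/2$. By Part 1, $\delta_B=\frac{e-1}2R+O(1)$.

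Now take $R=d_1s+1$, and let $B_1=\{d_1\}$ and $B_i=\{d_i\}\cup(d_i+d_1s+\N)$ for $i>1$. These supports have the required sequence $j_r$. Choose $\lambda_2,\ldots,\lambda_k$ linearly independent over $\Q$, and consider the following tuple supported at $B$:
$$f_1=x:=t^{d_1},\qquad f_i=t^{d_i}\bigl(1+x^s\exp(\lambda_it)\bigr)^{1/d_1}.$$
The ring $\OO_f$ contains $y_i=f_i^{d_1}-x^{d_i}=x^{d_i+s}\exp(\lambda_it)$.

Independently of $s$, choose $e$ distinct vectors $a=(a_2,\ldots,a_k)\in\N^{k-1}$ whose degrees $|a|$ sum to $D(e)$. Also choose $d_1/e$ vectors $b\in\N^k$ such that the numbers $b\cdot d$ represent all multiples of $e$ modulo $d_1$. Then
$$f^by^a=x^{s|a|+\sum_{i>1}a_id_i}\Bigl(t^{b\cdot d}\exp\bigl((a\cdot\lambda)t\bigr)+O(x^s)\Bigr).$$
The $e$ exponentials are independent modulo $t^e$ by the Vandermonde determinant, so they form a basis of $\C[[t]]$ over $\C[[t^e]]$. The monomials $t^{b\cdot d}$ form a basis of $\C((t^e))$ over $\C((x))$. Hence the $d_1$ products $t^{b\cdot d}\exp((a\cdot\lambda)t)$ have a nonzero determinant over $\C[[x]]$ in the basis $1,t,\ldots,t^{d_1-1}$. For large $s$, the terms $O(x^s)$ do not change its order. Computing the codimension of the $\C[[x]]$-span of the elements $f^by^a$, we get
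$$\delta_B\leqslant\delta(f)\leqslant\frac{d_1}e\,sD(e)+O(1)=c_k(e)R+O(1).$$
The opposite inequality follows from Part 1. \qed

\section{Proof of Theorem \ref{thconj}: extremal supports}\label{sconj}

\subsection{Curves with one binomial component}
Let $B^{i,r}$ be the tuple whose $i$-th set is $\{d_i,d_i+r\}$ and whose $l$-th set is $\{d_l\}$ for $l\neq i$.

\begin{lemma}\label{lbinom}
If $r\geqslant1$ is coprime to $e$, then
$$\delta_{B^{i,r}}\leqslant\Psi_i(d)+\frac{(e-1)(r-1)}2,$$
with equality when $r$ is large.
\end{lemma}

\begin{proof}
After scaling $t$ and the components, we have $f_i=t^{d_i}(1+\eta)$ with $\eta=t^r$, and $f_l=t^{d_l}$ for $l\ne i$. Put $s=t^e$. The ring $\Lambda=\C[[s,\eta]]$ contains $\OO_f$ and has $\delta$-invariant $(e-1)(r-1)/2$. Every element of its semigroup is uniquely of the form $n+lr$ with $n\in e\N$ and $0\leqslant l<e$.

The monomials $f^a$ with $a\cdot d=n$ are the products of $t^n$ with $p_i(n)$ distinct powers of $1+\eta$. By the Vandermonde determinant, these powers are independent modulo $\eta^{p_i(n)}$. So $S(f)$ contains $n+lr$ for $0\leqslant l<p_i(n)$, and $\dim\Lambda/\OO_f\leqslant\Psi_i(d)$.

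On the other hand, $\Lambda/s^r\Lambda=\C[s,\eta]/(s^r,\eta^e)$ is graded by the degree in $s$. Its piece of degree $m<r$ has dimension $e$, and the monomials $f^a$ with $a\cdot d=em$ span a subspace of dimension at most $p_i(em)$ in it. Hence $\dim\Lambda/\OO_f\geqslant\sum_{m<r}(e-p_i(em))_+$, which equals $\Psi_i(d)$ for large $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thconj}}
1) For $k,e\geqslant3$ we have $c_k(e)<(e-1)/2$. So the statement follows from Theorem \ref{thbounds}.2.

2) If $e\leqslant2$, then $c_k(j_r)=(j_r-1)/2$ for all $r$, and Theorem \ref{thbounds}.1 gives $E(B)\geqslant\Phi(d)-(e-1)/2$. By Corollary \ref{corgeneric}, equality holds for $B_i=d_i+\N$.

We turn to the maximum. If $e=1$, then $E(B)=\delta_B$ is largest for the monomial curve. Its $\delta$-invariant is the number of $n$ with $p(n)=0$, which equals $\Psi_i(d)$ for every $i$.

If $e=2$, let $r$ be the unique jump of $B$. It is odd, and $B$ contains $B^{i,r}$ for some $i$. By Lemma \ref{lbinom},
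$$E(B)=\delta_B-\frac r2\leqslant\delta_{B^{i,r}}-\frac r2\leqslant\Psi_i(d)-\frac12 .$$
For every $i$, equality holds when $B=B^{i,r}$ and $r$ is large and odd.

3) By Parts 1 and 2, the conjecture holds for $d$ if and only if $e\leqslant2$ and $\max_i\Psi_i(d)=\Phi(d)$. For $N\in e\N$, summing over $n\in e\N$, we have
$$\Psi_i(d)-\bigl(N-P(N)\bigr)=\sum_{n<N}\Bigl(\bigl(e-p_i(n)\bigr)_+-\bigl(e-p(n)\bigr)\Bigr)+\sum_{n\geqslant N}\bigl(e-p_i(n)\bigr)_+ .$$
Since $p_i(n)\leqslant p(n)$, all terms on the right are nonnegative. They all vanish exactly when \eqref{eqcrit} holds for this $i$ and $N$. As $\Phi(d)$ is the maximum of $N-P(N)$ over $e\N$, the equality $\max_i\Psi_i(d)=\Phi(d)$ holds if and only if some $N$ satisfies \eqref{eqcrit} for all $i$. \qed

\section{Proof of Theorem \ref{thfat}: fat points as limits of conjugate points}\label{sfat}

In this section, $O(1)$ is bounded in terms of $k,M,m$. For the supports in the theorem, $j_r=e$ for $r<e(\alpha-1)+\mu$, then $j_r=\mu$ up to $r=e(\alpha-1)+\mu\beta$, and $j_r=1$ afterwards. Hence
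$$\sum_rc_k(j_r)=\alpha D(e)+\beta D(\mu)+O(1).$$
Put $h=\sum_{n\geqslant0}(e-H(n))=D(e)+\Delta$; the sum is finite because $H(n)=e$ for large $n$. We must prove that
\begin{equation}\label{eqfat}
\delta_B=\beta D(\mu)+\alpha h+O(1).
\end{equation}

Set $z=t^\mu$ and $s=z^M=t^e$. For $i=2,\ldots,k$, fix series $g_i\in\C[[z]]$ and $v_i\in\C[[t]]$ whose coefficients are all algebraically independent over $\Q$. Up to scaling the components, the tuple
$$f_1=s,\qquad f_i=s+s^\alpha\bigl(g_i+z^\beta v_i\bigr)$$
is very generic for every $\alpha$ and $\beta$. Its ring $\OO_f$ is generated over $\C[[s]]$ by the elements $s^\alpha(g_i+z^\beta v_i)$.

\subsection{The limit ring}
Consider
$$\bar A=\C[[z]][\eta_2,\ldots,\eta_k]/(\eta_2,\ldots,\eta_k)^m,$$
a free $\C[[s]]$-module of rank $e$. Let $\bar\OO$ be its $\C[[s]]$-subalgebra generated by the elements $s^\alpha(g_i+\eta_i)$.

\begin{lemma}\label{llimit}
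We have $\dim\bar A/\bar\OO=\alpha h+O(1)$.
\end{lemma}

\begin{proof}
Let $L_n\subset\bar A$ be the $\C[[s]]$-span of the monomials of degree at most $n$ in the elements $g_i+\eta_i$. Then $\bar\OO=\sum_ns^{\alpha n}L_n$. Under the isomorphism
$$\bar A\otimes_{\C[[s]]}\C((z))\simeq\prod_{\zeta^M=1}\C((z))[\eta]/(\eta)^m,$$
the element $g_i+\eta_i$ goes to $(g_i(\zeta z)+\eta_i)_\zeta$. So the rank of $L_n$ is the number of conditions imposed in degree at most $n$ by vanishing to order $m$ at the $M$ points $g(\zeta z)$.

The coordinates of these points are algebraically independent over $\Q$. Indeed, a relation between them would hold identically in the coefficients of the $g_i$. It would then hold for all polynomials $g_i$ at $z=1$, where the values $g_i(\zeta)$ are arbitrary. Therefore $L_n$ has rank $H(n)$.

Let $L'_n$ be the saturation of $L_n$ in $\bar A$. These modules form an increasing chain of direct summands, and $L'_n=\bar A$ for large $n$. A basis adapted to this chain shows that $\sum_ns^{\alpha n}L'_n$ has codimension $\alpha\sum_n(e-H(n))=\alpha h$. Since the $L_n$ increase, there is $c$, independent of $\alpha$, with $s^cL'_n\subset L_n$ for all $n$. So the codimension of $\bar\OO$ lies between $\alpha h$ and $\alpha h+ce$.
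\end{proof}

\subsection{Comparison with the curve}
The $\mu$ monomials $v^a$ with $|a|<m$ are independent modulo $t^\mu$. Indeed, this is true for $v_i=\exp(\lambda_it)$ with $\lambda_i$ linearly independent over $\Q$, and hence for our very generic $v_i$. So they form a basis of $\C[[t]]$ over $\C[[z]]$, and
$$A=\bigoplus_{|a|<m}\C[[z]]\,(z^\beta v)^a$$
has codimension $\beta D(\mu)$ in $\C[[t]]$.

For $|a|\geqslant m$ we have $(z^\beta v)^a\in z^{\beta m}\C[[t]]\subset z^\beta A$. Thus $A$ is a ring containing $\OO_f$, and $\eta_i\mapsto z^\beta v_i$ defines an isomorphism
$$\bar A/z^\beta\bar A\simeq A/z^\beta A$$
that identifies the images of $\bar\OO$ and $\OO_f$.

Choose $K$, depending on $\alpha$, with $s^K\bar A\subset\bar\OO$, and let $\beta\geqslant M(K+1)$. The isomorphism gives
$$s^KA\subset\OO_f+z^\beta A\subset\OO_f+s^{K+1}A,$$
so $s^KA\subset\OO_f$ by Nakayama's lemma. Hence $z^\beta A\subset\OO_f$ and $z^\beta\bar A\subset\bar\OO$, and therefore $\dim A/\OO_f=\dim\bar A/\bar\OO$. Together with Lemma \ref{llimit}, this proves \eqref{eqfat}. \qed

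\begin{thebibliography}{CKC}

\bibitem[AS]{AS} K. Atkinson, A. Sharma, \emph{A partial characterization of poised Hermite--Birkhoff interpolation problems}, SIAM J. Numer. Anal. 6 (1969), 230--235.

\bibitem[BP]{BP} E. Bombieri, J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem[CKC]{CKC} E. Cotterill, N. Kaplan, R. Vieira Costa, \emph{Cusps in $\C^3$ with prescribed ramification}, arXiv:2303.09303.

\bibitem[CLM]{CLM} E. Cotterill, V. L. Lima, R. V. Martins, \emph{Severi dimensions for unicuspidal curves}, arXiv:2006.09580.

\bibitem[ESV]{ESV} A. Esterov, E. Statnik, A. Voorhaar, \emph{Sparse curve singularities, singular loci of resultants, and Vandermonde matrices}, arXiv:2301.07001.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--598.

\bibitem[H]{H} A. Hirschowitz, \emph{Une conjecture pour la cohomologie des diviseurs sur les surfaces rationnelles g\'en\'eriques}, J. Reine Angew. Math. 397 (1989), 208--213.

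\bibitem[N]{No} D. G. Northcott, \emph{The reduction number of a one-dimensional local ring}, Mathematika 6 (1959), 87--90.

\bibitem[Z]{Z} O. Zariski, \emph{The moduli problem for plane branches}, University Lecture Series 39, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
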